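# Mixing time and limit profile for the interchange process on dumbbell graphs and on graphs with small Kemeny constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be the Kemeny constant of a connected weighted graph on $N$ vertices. We prove that, at all times $t\ge C\kappa\log\log N$, the total variation distance of the interchange process from stationarity is asymptotically that of $N$ independent random walks. This gives the mixing time on every graph up to an error $O(\kappa\log\log N)$, and a general criterion for cutoff. The graph need not be regular, and its slow modes may live on a vanishing fraction of the vertices. For dumbbell graphs, whose mixing time was found by Patkó and Pete, we determine the limit profile for all sizes of the two cliques.

## 1 Introduction

Put a card on each vertex of a connected weighted graph $G=(V,w)$ with $N$ vertices. In the **interchange process**, the cards at $x$ and $y$ are swapped at rate $w_{xy}$. We write $d(t)$ for its total variation distance from the uniform permutation, and $t_{\rm mix}(\varepsilon)=\inf\{t:d(t)\le\varepsilon\}$. For an unweighted graph with edge set $E$, we write $d_{\rm lazy}(j)$ for the distance after $j$ steps of the $\frac12$-lazy discrete time process. One such step corresponds to time $1/(2|E|)$.

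A single card performs a random walk with kernel $P_t=e^{-t\Delta}$ and uniform stationary law $\pi$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ be the eigenvalues of the Laplacian $\Delta$, and let $t_{\rm rel}=1/\lambda_2$. By Caputo, Liggett and Richthammer [CLR], this is also the relaxation time of the whole process.

Cutoff is known on the complete graph [DS], with limit profile [Te], on paths [La, TY], and on cycles [De]. On general graphs, $t_{\rm mix}=O(t_{\rm rel}\log^2N)$ by Alon [Al]. Oliveira [Ol] and Hermon and Pymar [HP1, HP2] proposed and studied comparisons with independent walks, up to constant factors. Pedrotti and Salez [PS] bound the window of a general chain by a non-equilibrium Poincaré constant. For the exclusion process, Hermon, Kozma and Salez [HKS] prove cutoff at $\frac12t_{\rm rel}\log N$ when the heat kernel is $O(1/N)$ on the scale $t_{\rm rel}$.

The **dumbbell** $G_{n,m}$ consists of cliques $K_n$ and $K_m$, $m\le n$, joined by one edge. When $m\ll n$, it violates this heat kernel bound. Patkó and Pete [PP] showed that it has cutoff exactly when $m\to\infty$, at time
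$$(1+o(1))\,t_{\rm rel}\log\min(m,\sqrt n).$$
They conjectured that, on any graph, cutoff follows from the **product condition** $t_{\rm mix}\gg t_{\rm rel}$.

Our main result extends their analysis to general graphs, in terms of **Kemeny's constant**
$$\kappa:=\sum_{i\ge2}\frac1{\lambda_i},$$
the expected time for one card to hit a uniformly chosen vertex. On the dumbbell, $\kappa\le t_{\rm rel}+2$. Set
$$d_{\rm ind}(t):=\Big\|\bigotimes_{x\in V}P_t(x,\cdot)-\pi^{\otimes V}\Big\|,\qquad H(t):=\sum_{x,y}\Big(\sqrt{P_t(x,y)}-N^{-1/2}\Big)^2,$$
where $\|\cdot\|$ is total variation, and define $t_*$ by $H(t_*)=1$.

**Theorem 1.1 (Independent cards).** *There is an absolute constant $C_0$ such that, for any sequence of connected weighted graphs with $N\to\infty$, and any times $t\ge C_0\kappa\log\log N$,*
$$d(t)=d_{\rm ind}(t)+o(1).$$
*For unweighted graphs, also $d_{\rm lazy}(\lfloor 2|E|t\rfloor)=d_{\rm ind}(t)+o(1)$.*

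**Corollary 1.2 (Interchange cutoff).** *Fix $\varepsilon\in(0,1)$, and let $N\to\infty$.*

1. *For every sequence of connected weighted graphs, $t_{\rm mix}(\varepsilon)=t_*+O_\varepsilon(\kappa\log\log N)$.*
2. *If $t_{\rm mix}(1/4)\gg\kappa\log\log N$, then there is cutoff, and $t_{\rm mix}(\varepsilon)=t_*+O_\varepsilon(\kappa)$.*
3. *Let the graphs be unweighted, with $\log t_{\rm rel}\gg\log\log N$. If $\kappa=O(t_{\rm rel})$, then there is cutoff with window $O(t_{\rm rel})$. This applies whenever $V$ is covered by a bounded number of cliques, whatever their sizes and the edges between them.*

**Theorem 1.3 (Dumbbell profile).** *Consider the lazy process on $G_{n,m}$ as $n\to\infty$. Fix $s\in\mathbb R$, and let $\Phi$ be the standard normal distribution function.*

i) *If $m\gg\sqrt n$, then*
$$d_{\rm lazy}\Big(\Big\lfloor\frac{|E|nm}{n+m}\big(\log(n+m)+2s\big)\Big\rfloor\Big)\to2\Phi(e^{-s}/2)-1 .$$

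ii) *If $m/\sqrt n\to\beta\in(0,\infty)$, then*
$$d_{\rm lazy}\big(\lfloor2|E|m(\log m+s)\rfloor\big)\to\big\|{\rm Poi}(\beta^2+e^{-s})-{\rm Poi}(\beta^2)\big\| .$$

iii) *If $1\ll m\ll\sqrt n$, then the distance at the time in* ii) *tends to $1-\exp(-e^{-s})$.*

iv) *If $m$ and $t>0$ are fixed, then $d_{\rm lazy}(\lfloor2|E|t\rfloor)\to\sum_{i=1}^m(-1)^{i-1}\binom mi a_i(t)$, where*
$$a_i(t):=\Big(1-\frac im,\ \frac im\Big)\exp\left[t\begin{pmatrix}-i&i\\ m-i&-(m-i+1)\end{pmatrix}\right]\binom11 .$$

The curves in i)–iii) are those found by Olesker-Taylor and Schmid [OS] for the Bernoulli–Laplace urn, as the reduction to that urn in [PP] would suggest. Our proof uses neither paper.

Theorem 1.1 does not settle the conjecture of [PP]. It gives no information when $\kappa$ exceeds the mixing time, as on the complete graph. We also have not been able to remove the factor $\log\log N$. For this reason, dumbbells with very small $m$ get a separate, elementary proof.

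**Sketch for general graphs.** We expose the cards in random order, and condition on the whole trajectories of the exposed ones. This scheme, including the reference measure, is due to Defant [De], who used it on the cycle. Conditioning on trajectories goes back to Morris [Mo]. The task is to show that the conditional law of the next card is close to its unconditional law, restricted to the free vertices. Two estimates make this possible on a general graph.

- We weight each meeting of two hidden cards by a Green function. This shows that the conditional flow smooths out local fluctuations almost as fast as the heat flow does.
- We bound the remaining noise through the norm $\sum_x\max_y|M(x,y)|$. This norm does not see the volume of a slow mode, so the two sides of the transition at $m\asymp\sqrt n$ are treated together.

**Organization of paper.** Section 2 collects basic estimates. Section 3 reduces the interchange process to a sequential sampling scheme. Section 4 analyzes that scheme and proves Theorem 1.1 and Corollary 1.2. Section 5 treats the dumbbell.

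## 2 Preliminaries

### 2.1 Definitions and distances

Throughout, $\ell:=\log N$, $N$ is large, and $c,C$ are positive absolute constants. Vectors are rows, and $\|\cdot\|_2$ is the entrywise Euclidean norm. We write $\bar P_t(x,y):=P_t(x,y)-1/N$. Chernoff bounds will be used for sampling without replacement, which is allowed by [Ho].

Each edge $e$ **rings** at rate $2w_e$, and at each ring a fair coin decides whether to swap. The card at $x$ at time $s$ is at $\sigma_{s,t}(x)$ at time $t$. We put $\sigma_t:=\sigma_{0,t}$.

Let ${\rm KL}$ be relative entropy, and ${\rm Hel}^2(\mu,\nu):=\sum(\sqrt\mu-\sqrt\nu)^2$. For probability vectors, it is standard that
$${\rm Hel}^2(\mu,\nu)\le{\rm KL}(\mu|\nu)\le C\big(1+\log\max(\mu/\nu)\big)\,{\rm Hel}^2(\mu,\nu).\tag{2.1}$$
The functions $H(t)$ and $S(t):=\sum_x{\rm KL}(P_t(x,\cdot)|\pi)$ are non-increasing, and $H\le S\le C\ell H$. Since Hellinger affinities multiply,
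$$1-e^{-H(t)/2}\le d_{\rm ind}(t)\le\sqrt{H(t)}.\tag{2.2}$$

Set $\Psi(e;p):=\min(|e|,e^2/p)$. We will freely use that

- $\Psi(a-b;b)\asymp(\sqrt a-\sqrt b)^2$, with absolute constants;
- $\Psi(e+e';p)\le4\Psi(e;p)+4\Psi(e';p)$;
- $\Psi(\epsilon e;p)\le\epsilon\Psi(e;p)$ for $\epsilon\in[0,1]$.

We also have
$$0<M\le7p+|e'|\quad\Longrightarrow\quad\Psi(e;p)\le8e^2/M+8\Psi(e';p).\tag{2.3}$$
Indeed, if $|e'|\le p$, then $M\le8p$. Otherwise $|e|\le e^2/M+M\le e^2/M+8|e'|$.

### 2.2 Meeting times

Two cards **meet** when the edge joining their positions rings. Let $\zeta_{ab}$ be the first meeting time of the cards started at $a\ne b$, and let $\theta(s):=\max_{a\ne b}\mathbb P(\zeta_{ab}>s)$. Until $\zeta_{ab}$, the two cards move like independent walks until their first collision. The collision takes place at a uniformly chosen endpoint of the meeting edge.

Flipping the coin at $\zeta_{ab}$ is a measure-preserving involution, which we call **switching**. It exchanges the later trajectories of the two cards, and changes no other trajectory; compare [AF, Section 14.5].

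**Lemma 2.1.** *For all $s,t\ge0$,*
$$\theta(s)\le Ce^{-cs/\kappa},\qquad NP_{2s}(x,y)\ge(1-\theta(s))^2,\qquad H(t+s)\le Ce^{-cs/\kappa}H(t).$$

**Proof.** Start two independent walks from $\pi$, and let $J$ be the time they spend together during $[0,\kappa]$. Then $\mathbb EJ=\kappa/N$, and
$$\mathbb EJ^2\le2\kappa N^{-2}\int_0^\kappa{\rm tr}P_{2v}\,dv\le3\kappa^2/N^2 .$$
So they collide with probability at least $1/3$. The total variation mixing time of a reversible continuous time chain is at most $C\kappa$ [AF, Chapter 4]. Hence $\theta(C\kappa)\le1-c$, and $\theta$ is submultiplicative.

By Cauchy–Schwarz and switching,
$$NP_{2s}(x,y)\ge\Big(\sum_z\sqrt{P_s(x,z)P_s(y,z)}\Big)^2\ge(1-\theta(s))^2 .$$
Thus $P_{2s}$ is a mixture of the constant matrix $1/N$ and of a doubly stochastic matrix of weight at most $2\theta(s)$. The last claim follows by convexity. ∎

### 2.3 Three auxiliary estimates

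**Lemma 2.2.** *For any $a,f:V\to\mathbb R$,*
$${\rm Var}\Big(\sum_za(z)f(\sigma_s(z))\Big)\le2\sum_za(z)^2\,{\rm Var}f(\sigma_s(z)).$$

**Proof.** At most two of the martingales $v\mapsto(P_{s-v}f)(\sigma_v(z))$ jump at any given time. Compare quadratic variations. ∎

For a matrix $M$, let $\|M\|_*:=\sum_x\max_y|M(x,y)|$. Clearly,
$$\|MM'\|_*\le\sum_z\Big(\sum_x|M(x,z)|\Big)\max_y|M'(z,y)|.\tag{2.4}$$

**Lemma 2.3.** *Let $j=\lceil2\log_2N\rceil$, and let $M_1,\dots,M_j$ be doubly stochastic $k\times k$ matrices, with $k\le N$. Then*
$$\|M_1\cdots M_j\|_*\le9\sum_i\|M_i\|_2^2 .$$
*In particular, $\|P_s\|_*\le C\ell^2(1+\kappa/s)$.*

**Proof.** By the singular value decomposition, $M_i=L_i+E_i$, where $L_i$ has rank at most $4\|M_i\|_2^2$ and $E_i$ has operator norm at most $1/2$. Hence $M_1\cdots M_j=L+E_1\cdots E_j$, where ${\rm rank}\,L\le4\sum_i\|M_i\|_2^2$, and the entries of $E_1\cdots E_j$ are at most $N^{-2}$ in absolute value. So each column of $L$ has $\ell^1$-norm at most 2.

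Write $\|L\|_*=\sum_x\epsilon_xL(x,y_x)$ with signs $\epsilon_x$. This is the trace of the matrix whose column $x$ is $\epsilon_xL(\cdot,y_x)$. That matrix has spectral radius at most 2, and rank at most that of $L$. Thus $\|L\|_*\le2\,{\rm rank}\,L$, which gives the first claim.

For the second, take $M_i=P_{s/j}$ and use ${\rm tr}P_v\le1+\kappa/v$. ∎

**Lemma 2.4.** *If $|s|\le t/\ell^5$, then*
$$\sum_{x,y}\Psi\big(P_{t+s}(x,y)-P_t(x,y);1/N\big)\le C\ell^4\frac{|s|}tH(t)+\frac1N .$$

**Proof.** The operator norm of $(t\Delta)^i\bar P_t$ is at most $i!$. So, for $|v|\le t/2$, the function $v\mapsto\bar P_{t+v}(x,y)$ is within $N^{-4}$ of its Taylor polynomial $p$ of degree $\lceil6\ell\rceil$.

On $[0,t/2]$, Markov's inequality for polynomials gives $\sup|p^{(i)}|\le(C\ell^2/t)^i\sup|p|$. It also shows that $\sup|p|$ is at most $C\ell^2$ times the average of $|p|$. Expanding $p$ at 0, we get
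$$|P_{t+s}(x,y)-P_t(x,y)|\le C\ell^4\frac{|s|}t\cdot\frac2t\int_0^{t/2}|\bar P_{t+v}(x,y)|\,dv+3N^{-4}.$$
The function $\Psi(e;1/N)$ is comparable to the convex function $Ne^2/(1+N|e|)$. Apply Jensen's inequality and the monotonicity of $H$. ∎

## 3 Reduction to sequential sampling

In this section, $t\ge C_0\kappa\log\log N$, and $H(t)$ stays bounded as $N\to\infty$. Let $R:=\ell^B$, where $B$ is a large absolute constant. We write $X\lesssim Y$ if $X\le\ell^CY$ for large $N$, where $C$ **does not depend on $B$**. So we can choose $B$ to make $R^{1/10}$ exceed all these factors. Our time scales are
$$\tau:=t/R^3,\qquad\tau':=10\ell\tau,\qquad u:=t/R^2 .$$
By Lemma 2.1, we can then choose $C_0$ so that
$$\theta(t/4)\le R^{-10},\qquad\text{and}\qquad P_s(x,y)\ge\frac1{2N}\ \text{ for }s\ge t/2.\tag{3.1}$$
By Lemma 2.4, $H$ is bounded and $S\lesssim1$ on $[t-3t/R,\infty)$.

### 3.1 Exposing the cards

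Fix $1\le k\le N$, and let $\rho:=k/N$. Let $U_0$ be a uniform $k$-subset of $V$, independent of the rings and coins, and let $U_v:=\sigma_v(U_0)$. The cards started in $U_0$ are **hidden**.

Let $\mathcal G$ be generated by $U_0$ and the trajectories of all other cards. Let $\mathcal F_v$ be generated by $U_0$ and the rings and coins up to time $v$. For $a\in U_v$ and $b\in U_{v'}$, define
$$Q_{v,v'}(a,b):=\mathbb P\big(\sigma_{v,v'}(a)=b\mid\mathcal G\big),\qquad\bar Q_{v,v'}(a,b):=Q_{v,v'}(a,b)-1/k,$$
and set all other entries to zero.

Given $\mathcal G$, the hidden cards are carried along by the jumps of the set $U_v$. Across the edges inside $U_v$, they are swapped by independent clocks with the original rates. This has the following consequences.

- $Q_{v,v'}$ is doubly stochastic from $U_v$ to $U_{v'}$, and $Q_{v,v''}=Q_{v,v'}Q_{v',v''}$.
- $Q_{v,v'}$ depends only on $U_v$ and the rings and coins in $(v,v']$. Conditioning also on $\mathcal F_v$ in its definition does not change it.
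- For $a\in U_v$, we have $\mathbb E[Q_{v,v'}(a,b)\mid\mathcal F_v]=P_{v'-v}(a,b)$.
- Each $U_v$ is uniform and independent of all rings and coins. Given $U_v$, the kernels before and after time $v$ are independent.

By switching, rows $a$ and $b$ of $Q_{0,s}$ are at $\ell^1$-distance at most $2\mathbb P(\zeta_{ab}>s\mid\mathcal G)$. The average of all rows is uniform on $U_s$. Reversing time, we obtain
$$\mathbb E\Big[\sum_x|\bar Q_{0,s}(x,y)|\ \Big|\ U_s\Big]\le2\theta(s).\tag{3.2}$$
Since $\bar Q_{0,s}=\bar Q_{0,s-v}Q_{s-v,s}$, inequality (2.4) gives
$$\mathbb E\|\bar Q_{0,s}\|_*\le2\theta(s-v)\,\mathbb E\|Q_{0,v}\|_*\qquad(v\le s).\tag{3.3}$$
For $k=N$ we have $Q_{0,s}=P_s$. So Lemma 2.3 and (3.3) yield
$$\|P_s\|_*+\|\bar P_s\|_*\lesssim R^3\quad(s\ge\tau),\qquad\qquad\|\bar P_s\|_2^2\le2\|\bar P_s\|_*\lesssim R^{-7}\quad(s\ge t/3).\tag{3.4}$$

### 3.2 Mixing among the hidden cards

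Let $g:=\int_0^\infty\tau^{-1}e^{-s/\tau}P_{2s}\,ds$. Then ${\rm tr}\,g\le1+\kappa/\tau\le1+R^3$. The vertices around which hidden cards are too scarce form the set
$$\Sigma:=\Big\{y:\ g(y,y)>\rho\ \text{ or }\ \max_aP_\tau(a,y)>\rho/R\Big\}.$$
It satisfies
$$\rho|\Sigma|\le{\rm tr}\,g+R\|P_\tau\|_*\lesssim R^4.\tag{3.5}$$

Fix $v\ge0$ and $s\in[\tau,2\tau]$, and let
$$\rho_y:=\sum_{a\in U_v}P_s(a,y)=\mathbb P(y\in U_{v+s}\mid\mathcal F_v).$$
For $y\notin\Sigma$, this sum has mean $\rho$, and its terms are at most $\rho/R$. By Chernoff's bound, the event
$$\mathcal A:=\big\{|\rho_y/\rho-1|\le R^{-1/3}\text{ for all }y\notin\Sigma\big\}$$
has probability at least $1-N^{-10}$.

We measure the roughness of a function $f$ on $U_v$ by
$$\mathcal R_s(f):=\frac1\rho\sum_{y\notin\Sigma}\ \sum_{a,b\in U_v}P_s(a,y)P_s(b,y)\big(f(a)-f(b)\big)^2 .$$
Brackets $\langle\cdot\rangle$ will denote the average over $s\in[\tau,2\tau]$.

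**Lemma 3.1.** *If $f:U_v\to[0,1]$ is $\mathcal F_v$-measurable, then*
$$\big\langle\mathbb E\,\mathcal R_s(f)\big\rangle\lesssim\mathbb E\Big[\|f\|_2^2-\|fQ_{v,v+\tau'}\|_2^2\Big]+N^{-5}.$$

**Proof.** For independent walks $X,Y$ started at $a,b$, set
$$g^\circ(a,b):=\mathbb E\int_0^\infty\tau^{-1}e^{-s/\tau}\,\mathbf 1\{X_s=Y_s\notin\Sigma\}\,ds .$$
Then $\sum_bg^\circ(a,b)\le1$. Stopping at the first collision outside $\Sigma$ shows that $g^\circ(a,b)\le\rho$.

Restart the process at time $v$, naming the cards by their positions at that time. For any distinct $a,b\in V$, let $\{z,z'\}$ be the edge at which they first meet, and define
$$c_{ab}:=e^{-\zeta_{ab}/\tau}\,\frac{g^\circ(z,z)+g^\circ(z',z')}{2\rho}\in[0,1].$$
By the strong Markov property, $\mathbb E[c_{ab}\mid\mathcal F_v]=g^\circ(a,b)/\rho$. Therefore,
$$\big\langle\mathbb E\,\mathcal R_s(f)\big\rangle\le e^2\,\mathbb E\sum_{a\ne b\in U_v}c_{ab}\big(f(a)-f(b)\big)^2.\tag{3.6}$$

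We first show that no card collects much weight, by Khas'minskii's argument. Fix $a$, and consider the increasing process
$$r\mapsto\sum_{b\ne a}\rho\,c_{ab}\mathbf 1\{\zeta_{ab}\le r\}.$$
Its jumps are at most 1. At any stopping time, its conditional expected further increase is at most $\max_x\sum_yg^\circ(x,y)\le1$. Applying Markov's inequality repeatedly, it exceeds $3j$ with probability at most $2^{-j}$.

The set $U_v$ is uniform and independent of the weights $c_{ab}$. So Chernoff's bound and a union bound show that, with probability at least $1-N^{-10}$,
$$\max_{a\in U_v}\ \sum_{b\in U_v\setminus\{a\}}c_{ab}\le C\ell.\tag{3.7}$$

Now write $\sigma:=\sigma_{v,v+\tau'}$ and $\hat f:=fQ_{v,v+\tau'}$. Pairs with $\zeta_{ab}>\tau'$ have $c_{ab}\le N^{-10}$. For the other pairs, use
$$(f(a)-f(b))^2\le2\big(f(a)-\hat f(\sigma a)\big)^2+2\big(f(b)-\hat f(\sigma a)\big)^2 .$$
Switching $a$ and $b$ preserves $\zeta_{ab}$, $c_{ab}$ and $\hat f$, and turns the last $\sigma a$ into $\sigma b$. By (3.7), the right side of (3.6) is thus at most
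$$C\ell\ \mathbb E\sum_{a\in U_v}\big(f(a)-\hat f(\sigma a)\big)^2+N^{-5}.$$
Finally, $\hat f(y)=\mathbb E[f(\sigma^{-1}y)\mid\mathcal F_v\vee\mathcal G]$. So the expectation in the last display equals $\mathbb E[\|f\|_2^2-\|\hat f\|_2^2]$. ∎

We will twice use the following elementary implication:
$$W'\le L(W-W'+b)\quad\Longrightarrow\quad W'-Lb\le\frac L{L+1}(W-Lb).\tag{3.8}$$
From now on, $q_v:=Q_{0,v}(x,\cdot)$ and $h_v:=\bar Q_{0,v}(x,\cdot)$, with the card $x$ left implicit.

**Proposition 3.2.** *Uniformly in $k$, we have $\mathbb E\|\bar Q_{0,u}\|_*\lesssim R^4$, and $\mathbb E\|\bar Q_{0,s}\|_*\lesssim R^{-6}$ for $s\ge t/3$.*

**Proof.** The function $W(v):=\mathbb E\|Q_{0,v}\|_2^2$ is non-increasing, and $W(0)=k$. For $y\notin\Sigma$, on the event $\mathcal A$, Jensen's inequality gives
$$\mathbb E[q_{v+s}(y)^2\mid\mathcal F_v]\le\sum_aP_s(a,y)q_v(a)^2=\frac{(q_vP_s)(y)^2}{\rho_y}+\frac1{2\rho_y}\sum_{a,b\in U_v}P_s(a,y)P_s(b,y)\big(q_v(a)-q_v(b)\big)^2 .$$
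Since $Q_{0,v}$ is an $\ell^2$-contraction, the first term on the right, summed over $x$, is at most
$$\rho_y^{-1}\sum_{a\in U_v}P_s(a,y)^2\le\max_aP_s(a,y).$$
Each column $y\in\Sigma\cap U_{v+s}$ contributes at most 1 to $\|Q_{0,v+s}\|_2^2$. Hence
$$W(v+s)\le\mathbb E\sum_x\mathcal R_s(q_v)+\|P_s\|_*+\rho|\Sigma|+1 .$$
Average over $s$, and apply Lemma 3.1, (3.4) and (3.5):
$$W(v+\tau')\lesssim W(v)-W(v+\tau')+R^4 .$$
Iterating (3.8), we get $W(v_0)\lesssim R^4$ for some $v_0\lesssim\tau$.

As $u=R\tau$, the interval $[0,u]$ ends with $\lceil2\log_2N\rceil$ consecutive blocks of length $v_0$. Lemma 2.3 and (2.4) give $\mathbb E\|Q_{0,u}\|_*\lesssim R^4$. The first claim follows because $\|\bar Q_{0,u}\|_*\le\|Q_{0,u}\|_*+1$. The second follows from (3.3) and (3.1). ∎

### 3.3 The noise created by the exposed cards

Let $|v-t|\le2t/R$, $s\in[\tau,2\tau]$ and $T:=v+s$. For a random vector $e$ that depends on the card $x$, define
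$$[\![e]\!]:=\mathbb E\sum_{x\in U_0}\sum_{y\in V}\Psi\big(e(y);P_T(x,y)\big).$$

**Lemma 3.3.** $[\![\,h_vP_s-\bar P_T(x,\cdot)\,]\!]\lesssim\rho\,\big(S(T-u)-S(T)\big)+R^{-3}.$

**Proof.** Set $\eta_r:=k^{-1}\mathbf 1_{U_r}\bar P_{T-r}$, and
$$e_0:=q_uP_{T-u}-P_T(x,\cdot),\qquad e_1:=h_{v/2}P_{T-v/2}-h_uP_{T-u},\qquad e_2:=h_vP_s-h_{v/2}P_{T-v/2}.$$
Then $h_vP_s-\bar P_T(x,\cdot)=e_0-\eta_u+e_1+e_2$.

By (2.1) and convexity,
$$[\![e_0]\!]\le C\rho\sum_{x,z}P_u(x,z)\,{\rm KL}\big(P_{T-u}(z,\cdot)\,\big|\,P_T(x,\cdot)\big)=C\rho\big(S(T-u)-S(T)\big).$$

Next, $\eta_r(y)$ is the mean of $k$ samples from a population with mean zero. For $r\in\{u,v/2\}$, (3.1) and (3.4) give
$$[\![\eta_r]\!]\le2Nk\sum_y\mathbb E\,\eta_r(y)^2\le2\|\bar P_{T-r}\|_2^2\lesssim R^{-7}.$$

Now let $(e,r,r')$ be either $(e_1,u,v/2)$ or $(e_2,v/2,v)$. The entries of $h_r$ sum to zero. So $e(y)$ is the conditional expectation, given $\mathcal F_r\vee\mathcal G$, of
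$$\sum_zh_r(z)\,\bar P_{T-r'}\big(\sigma_{r,r'}(z),y\big),$$
minus its conditional expectation given $\mathcal F_r$. We have $|h_r|\le q_r+k^{-1}\mathbf 1_{U_r}$ and $|\bar P|\le P+1/N$. Thus Jensen's inequality and Lemma 2.2 yield
$$\mathbb E[e(y)^2\mid\mathcal F_r]\le2\,\|h_r\|_\infty\,\max_z|\bar P_{T-r'}(z,y)|\cdot M(y),$$
where
$$M:=(q_r+k^{-1}\mathbf 1_{U_r})P_{T-r}+2/N .$$
Dividing by $M(y)$ and summing, we get
$$\mathbb E\sum_{x\in U_0}\sum_y\frac{e(y)^2}{M(y)}\le2\,\mathbb E\|\bar Q_{0,r}\|_*\ \|\bar P_{T-r'}\|_*\lesssim R^{-3}.$$
Here Proposition 3.2 and (3.4) bound the product by $R^4R^{-7}$ in the first case, and by $R^{-6}R^3$ in the second.

It remains to replace $M$ by $P_T(x,\cdot)$. In the two cases, respectively,
$$M=P_T(x,\cdot)+\frac3N+e_0+\eta_u,\qquad M=P_T(x,\cdot)+\frac3N+e_0-\eta_u+e_1+2\eta_{v/2}.$$
Since $3/N\le6P_T(x,y)$, we can apply (2.3), first to $e_1$ and then to $e_2$. ∎

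### 3.4 Comparison between the original and the sequential process

Define
$$D_k(T):=\mathbb E\sum_{x\in U_0}\sum_{y\in U_T}\Big(\sqrt{q_T(y)}-\sqrt{P_T(x,y)/\rho}\Big)^2,\qquad F_k(T):=\mathbb E\sum_{x\in U_0}{\rm KL}\big(q_T\,\big|\,k^{-1}\mathbf 1_{U_T}\big).$$
Let $D:=\sum_kD_k/k$ and $F:=\sum_kF_k/k$. Each $F_k$ is non-increasing, and $F(0)\le N\ell$.

**Proposition 3.4.** *We have $F(t-t/R)\lesssim1$. Moreover, there are times $T_-\in[t-t/R,t]$ and $T_+\in[t,t+t/R]$ with $D(T_\pm)\lesssim R^{-1/3}$.*

**Proof.** Take $v,s,T$ as in Section 3.3. We will use that
$$\mathbb P(x\in U_0,\ y\in U_T)\le\rho^2+\rho P_T(x,y).\tag{3.9}$$

*The terms with $y\in\Sigma$.* Each summand of $D_k(T)$ is at most $|h_T(y)|+|\bar P_T(x,y)|/\rho$. By (3.2) and (3.9), these terms contribute at most
$$4\rho|\Sigma|\theta(T)+\|\bar P_T\|_*\lesssim R^{-6}.$$

*The terms with $y\notin\Sigma$.* The event $\mathcal A^c$ contributes $O(N^{-8})$. On $\mathcal A$, we compare both $q_T(y)$ and $P_T(x,y)/\rho$ with
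$$\hat q(y):=\frac{(q_vP_s)(y)}{\rho_y}=\frac1k+\frac{(h_vP_s)(y)}{\rho_y}.$$
Using the convexity of $x\mapsto(\sqrt x-c)^2$ twice,
$$\begin{aligned}\mathbb E\Big[\mathbf 1_{y\in U_T}\big(\sqrt{q_T(y)}-\sqrt{\hat q(y)}\big)^2\,\Big|\,\mathcal F_v\Big]&\le\sum_{a\in U_v}P_s(a,y)\big(\sqrt{q_v(a)}-\sqrt{\hat q(y)}\big)^2\\&\le\frac1{\rho_y}\sum_{a,b\in U_v}P_s(a,y)P_s(b,y)\big(\sqrt{q_v(a)}-\sqrt{q_v(b)}\big)^2 .\end{aligned}$$
For the second comparison, recall that $\mathbb P(y\in U_T\mid\mathcal F_v)=\rho_y$, and note that
$$\rho_y\Big(\sqrt{\hat q(y)}-\sqrt{P_T(x,y)/\rho}\Big)^2\le C\,\Psi\Big((h_vP_s)(y)-\frac{\rho_y}\rho\bar P_T(x,y);\,P_T(x,y)\Big).$$
Replacing $\rho_y/\rho$ by 1 costs at most $CR^{-1/3}\Psi(\bar P_T(x,y);P_T(x,y))$. Altogether,
$$D_k(T)\lesssim\mathbb E\sum_x\mathcal R_s(\sqrt{q_v})+[\![h_vP_s-\bar P_T(x,\cdot)]\!]+\rho R^{-1/3}H(T)+R^{-6}.$$

*Closing the estimate.* For $X\ge0$, we have ${\rm Var}\sqrt X\le\mathbb E[X\log X]-\mathbb EX\log\mathbb EX$. Apply this with $X=q_v(a)$, where $a$ is distributed according to a column of $Q_{v,v+\tau'}$. It gives
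$$\mathbb E\sum_x\Big[\|\sqrt{q_v}\|_2^2-\|\sqrt{q_v}\,Q_{v,v+\tau'}\|_2^2\Big]\le F_k(v)-F_k(v+\tau').$$
Now use Lemmas 3.1 and 3.3, and sum over $k$ with weights $1/k$:
$$\langle D(v+s)\rangle\lesssim F(v)-F(v+\tau')+S(v-u)-S(v+u)+R^{-1/3}.\tag{3.10}$$

In the other direction, (2.1), the triangle inequality and (3.9) give
$$F_k(T)\lesssim D_k(T)+\rho H(T)+\|\bar P_T\|_* .$$
Thus $F(T)\lesssim D(T)+1$. Since $S\lesssim1$ at the times considered, (3.10) implies
$$F(v+\tau')\lesssim F(v)-F(v+\tau')+1 .$$
Iterate (3.8), starting at $v=t-2t/R$. After a total time $\lesssim\tau$, we have $F\lesssim1$. In particular, $F(t-t/R)\lesssim1$.

Each of $[t-t/R,t]$ and $[t,t+t/R]$ contains at least $R/3$ disjoint intervals $[v-u,v+u]$. On one of them, $F+S$ decreases by an amount $\lesssim1/R$. For this $v$, (3.10) provides an $s$ with $D(v+s)\lesssim R^{-1/3}$. ∎

Consider the following three laws on pairs of orderings $(x_k)_{k=1}^N$, $(y_k)_{k=1}^N$ of $V$.

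- Under $\Pi$, the two orderings are independent and uniform.
- Under $\mu_T$, the ordering $(x_k)$ is uniform and independent of $\sigma_T$, and $y_k=\sigma_T(x_k)$.
- Under $\nu_T$, we **sample sequentially** for $k=N,\dots,1$. First $x_k$ is chosen uniformly among the unused cards. Then $y_k$ is chosen among the unused vertices, with probability proportional to $P_T(x_k,\cdot)$.

Clearly, $d(T)=\|\mu_T-\Pi\|$.

**Proposition 3.5.** *We have ${\rm KL}(\mu_T|\Pi)\le F(T)$, and $\|\mu_{T_\pm}-\nu_{T_\pm}\|\to0$.*

**Proof.** Use the chain rule for relative entropy, with $U_0=\{x_1,\dots,x_k\}$ at step $k$. Under $\mu_T$, the conditional law of $y_k$ is a conditional average of $Q_{0,T}(x_k,\cdot)$, and $x_k$ is uniform in $U_0$. Convexity gives the first claim.

It also gives
$${\rm KL}(\mu_T|\nu_T)\le\sum_k\frac1k\,\mathbb E\sum_{x\in U_0}{\rm KL}(q_T|\tilde q),$$
where $\tilde q$ is the normalization of $\mathbf 1_{U_T}P_T(x,\cdot)/\rho$. Normalizing at most doubles the Hellinger distance from $q_T$. At $T=T_\pm$, we also have $\tilde q\ge1/(2N)$ on $U_T$. So (2.1) yields ${\rm KL}(\mu_T|\nu_T)\le C\ell D(T)\to0$, and Pinsker's inequality applies. ∎

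## 4 Mixing in the sequential process

### 4.1 The Hellinger transform

We use the classical Hellinger transform of a likelihood ratio. For $z=\frac12+i\xi$, let
$$\varphi(x):=1-z+zx-x^z,\qquad L_T(z):=\frac1N\sum_{x,y}\varphi\big(NP_T(x,y)\big).$$
Since $\min(1,\Lambda)=\sqrt\Lambda\,e^{-|\log\Lambda|/2}$, Fourier inversion shows that two laws with likelihood ratio $\Lambda$ are at total variation distance
$$1-\frac1{2\pi}\int_{\mathbb R}\mathbb E\big[\Lambda^{1/2+i\xi}\big]\,\frac{d\xi}{\xi^2+1/4}.\tag{4.1}$$
The expectation here is under the reference law, and its modulus is at most 1.

**Lemma 4.1.** *Under the assumptions of Section 3, let $|T-t|\le t/R$ and fix $z$. Then $\mathbb E\Lambda^z=e^{-L_T(z)}+o(1)$, both for $\Lambda=d\nu_T/d\Pi$ and for the likelihood ratio of independent walks. Consequently, $\|\nu_T-\Pi\|=d_{\rm ind}(T)+o(1)$.*

**Proof.** In this proof, constants may depend on $z$ and on the bound on $H$. Put $f:=NP_T$ and $\delta:=R^{-6}$. For $r>0$,
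$$\Big|\frac d{dr}\varphi(r^2)\Big|=2|z|\,|r-r^{2i\xi}|\le C|r-1|.\tag{4.2}$$
In particular, $|\varphi(x)|\le C(\sqrt x-1)^2$. Hence the row averages $N^{-1}\sum_y|\varphi(f(x,y))|$ have a bounded sum. By (3.1), each of them is at most $C\delta$. For independent walks, this gives
$$\mathbb E\Lambda^z=\prod_x\Big(1-\frac1N\sum_y\varphi(f(x,y))\Big)=e^{-L_T(z)}+o(1).$$

For $\nu_T$, let $X_k:=\{x_1,\dots,x_k\}$, $Y_k:=\{y_1,\dots,y_k\}$ and $Z_k(x):=k^{-1}\sum_{y\in Y_k}f(x,y)$. Then
$$\Lambda=\prod_k\frac{f(x_k,y_k)}{Z_k(x_k)} .$$
Under $\Pi$, given the earlier steps, the $z$-th power of factor $k$ has mean $1-\alpha_k$, where
$$\alpha_k:=k^{-2}\sum_{x\in X_k,\,y\in Y_k}\varphi\big(f(x,y)/Z_k(x)\big).$$
Let $\alpha_k'$ be the same expression without $Z_k$, and let $\alpha:=\mathbb E\alpha_k'=L_T(z)/N$.

The sets $X_k$ and $Y_k$ are independent and uniform. Split the symmetric matrix $\varphi(f)$ into its row means, its column means and the remainder. Its entries are at most $CN\delta$ in modulus, so
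$${\rm Var}(\alpha_k')\le\frac{C\delta}{kN}+\frac C{k^2N^2}\sum_{x,y}|\varphi(f(x,y))|^2\le\frac{C\delta}{k^2}.$$
By (3.4),
$$b_k:=\mathbb E\big(\sqrt{Z_k(x_k)}-1\big)^2\le\|\bar P_T\|_2^2/k\le\delta/k .$$
Moreover, the average of $\big(\sqrt{f(x,y)}-\sqrt{f(x,y)/Z_k(x)}\big)^2$ over $y\in Y_k$ equals $(\sqrt{Z_k(x)}-1)^2$. So (4.2) and Cauchy–Schwarz give
$$\mathbb E|\alpha_k-\alpha_k'|\le C\sqrt{b_kH(T)/N}+Cb_k\le C\sqrt\delta/k .$$
Therefore $\sum_k\mathbb E|\alpha_k-\alpha|\le C\ell\sqrt\delta\to0$.

Let $\Lambda_j$ be the product of the first $j$ factors to be sampled. This is a martingale with mean 1. Fix $M>1$, and let $I$ be the first $j$ with $\Lambda_j>M$, or $I=N$ if there is none. Note that $|1-\alpha|\le1$. Telescoping gives
$$\Big|\mathbb E\big[\Lambda_I^z(1-\alpha)^{N-I}\big]-(1-\alpha)^N\Big|\le\sqrt M\sum_k\mathbb E|\alpha_k-\alpha|\to0 .$$
The variable $\Lambda_I^z(1-\alpha)^{N-I}$ equals $\Lambda^z$ outside an event of probability at most $1/M$. Both variables have second absolute moment at most 1, so their means differ by at most $2/\sqrt M$.

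Letting $M\to\infty$, we get $\mathbb E\Lambda^z=(1-\alpha)^N+o(1)=e^{-L_T(z)}+o(1)$. The last claim follows from (4.1) and dominated convergence. ∎

### 4.2 Proof of Theorem 1.1

Passing to a subsequence, we may assume that $H(t)$ is bounded or tends to infinity.

Suppose first that it is bounded. By Lemma 2.4, (3.1) and the subadditivity of ${\rm Hel}^2$ over products,
$$d_{\rm ind}(T)=d_{\rm ind}(t)+o(1)\qquad\text{uniformly for }|T-t|\le2t/R.\tag{4.3}$$
Proposition 3.5 and Lemma 4.1 then give $d(T_\pm)=d_{\rm ind}(t)+o(1)$. Since $d(T_+)\le d(t)\le d(T_-)$, the claim follows.

If $H(t)\to\infty$, apply this at the later time when $H$ equals a large constant $A$. By (2.2) and monotonicity, both distances at time $t$ are at least $1-e^{-A/2}-o(1)$. So both tend to 1.

We turn to the lazy chain, doubling $C_0$ for this purpose. As above, it suffices to treat bounded $H(t)$. Let $\gamma_j$ be the law after $j$ steps, and let $j_0:=2|E|t$. We have $j_0\ge(N-1)^2$, because $\kappa\ge(N-1)^2/{\rm tr}\,\Delta$.

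The weights of ${\rm Bin}(j,\frac12)$ are at most $C$ times those of ${\rm Poi}(j/2)$. To see this, condition two independent Poisson variables on having sum $j$. Thus $\gamma_j$ is at most $C$ times the law of $\sigma_{j/(2|E|)}$. By Propositions 3.4 and 3.5, ${\rm KL}(\gamma_j|{\rm unif})\lesssim1$ for all $j\ge j_0(1-1/R)$.

Let $J:=\lfloor j_0^{2/3}\rfloor$. By the pigeonhole principle, there are $j_-\le j_0\le j_+$, within $j_0/R$ of $j_0$, such that this entropy decreases by $o(1)$ between $j_\pm$ and $j_\pm+J$. For any symmetric stochastic matrix $M$, Jensen's inequality gives
$${\rm KL}(\gamma|{\rm unif})-{\rm KL}(\gamma M|{\rm unif})\ge{\rm KL}(\gamma|\gamma M^2).$$
Also, $\|\gamma_{j+1}-\gamma_j\|\le C/\sqrt j$ by laziness. Hence $\|\gamma_{j_\pm+i}-\gamma_{j_\pm}\|\to0$, uniformly in $0\le i\le J$.

At time $(j_\pm+J/2)/(2|E|)$, the number of rings lies in $[j_\pm,j_\pm+J]$ with probability tending to 1. So the law of the continuous time process at that time is within $o(1)$ of $\gamma_{j_\pm}$. The continuous time result and (4.3) give $d_{\rm lazy}(j_\pm)=d_{\rm ind}(t)+o(1)$. Monotonicity finishes the proof. ∎

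### 4.3 Proof of Corollary 1.2

By Lemma 2.1 and (2.2), $d_{\rm ind}$ drops from near 1 to near 0 within time $O(\kappa)$ of $t_*$. Theorem 1.1 then gives parts 1 and 2.

For part 3, let $\phi$ be a unit eigenvector for $\lambda_2$, with $\alpha:=\max\phi=\max|\phi|\ge N^{-1/2}$. The set $\{\phi\ge\alpha/2\}$ has at most $4/\alpha^2$ vertices. A shortest path from the maximum to the complement of this set therefore shows that $\lambda_2\ge\alpha^4/16$.

Since $H(t_*)=1$, the entries of $\bar P_{t_*}$ with modulus above $1/N$ have $\ell^1$-norm at most $C$. The other entries have $\ell^2$-norm at most $C/\sqrt N$. Thus
$$e^{-\lambda_2t_*}=\phi\bar P_{t_*}\phi^{\sf T}\le C\alpha^2+C/\sqrt N\le C\lambda_2^{1/4}.$$
So $t_*\ge c\,t_{\rm rel}\log t_{\rm rel}\gg\kappa\log\log N$, and parts 1 and 2 apply.

Finally, partition $V$ into $r$ cliques. Deleting the edges between them can only lower the eigenvalues. A clique of size $b$ has eigenvalue $0$ once and eigenvalue $b$ with multiplicity $b-1$. Hence
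$$\kappa\le(r-1)\,t_{\rm rel}+r.\tag{4.4}$$
This proves the last assertion. ∎

## 5 The limit profile on the dumbbell

We now prove Theorem 1.3, with $N=n+m$. We call the endpoints of the bridge **gates**. Passing to subsequences, it is enough to treat the two ranges below.

### 5.1 The case $n^{1/3}\le m\le n$

Deleting the bridge shows that $\lambda_3\ge m$. A test function that is constant on each clique gives $\lambda:=\lambda_2\le2/m$.

Let $\phi$ be the unit eigenvector for $\lambda$. By the eigenvalue equations, $\phi$ takes constant values $a$ on $K_m$ and $b$ on $K_n$ away from the gates. At the gates it equals $(1-\lambda)a$ and $(1-\lambda)b$. Orthogonality to constants, and the sum of the equations over $K_m$, give
$$(m-\lambda)a+(n-\lambda)b=0,\qquad\lambda(m-\lambda)a=(1-\lambda)(a-b).$$
Therefore
$$\lambda=\frac{n+m}{nm}\big(1+O(1/m)\big).$$

The times in Theorem 1.3 are $\lfloor2|E|t\rfloor$, with $t\asymp m\log N$. By (4.4), $\kappa=O(m)$, so Theorem 1.1 applies.

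Put $\eta:=e^{-\lambda t}$. We have $\bar P_t(x,y)=\eta\,\phi(x)\phi(y)+O(e^{-mt})$. So, uniformly,
$$NP_t(x,y)-1=(1+o(1))\times\begin{cases}\eta n/m&\text{if }x,y\in K_m,\\ \eta m/n&\text{if }x,y\in K_n,\\ -\eta&\text{otherwise.}\end{cases}$$
In all three regimes, this shows that $H(t)$ is bounded. By Lemma 4.1 and (4.1), it remains to find the limit of $L_t(z)$.

In case i), $\eta\sim e^{-s}/\sqrt N$, and all three values above tend to 0. As $\varphi(1+x)\sim\frac12z(1-z)x^2$, we get
$$L_t(z)\to\tfrac12z(1-z)e^{-2s}.$$
So $e^{-L_t(z)}$ tends to the Hellinger transform of $\mathcal N(e^{-s},1)$ with respect to $\mathcal N(0,1)$. These two laws are at distance $2\Phi(e^{-s}/2)-1$.

In cases ii) and iii), $\eta\sim e^{-s}/m$. The pairs outside $K_m\times K_m$ contribute $O(m\eta^2)=o(1)$ to $L_t(z)$.

In case ii), this gives $L_t(z)\to\beta^2\varphi(1+e^{-s}/\beta^2)$. This corresponds to ${\rm Poi}(\beta^2+e^{-s})$ with respect to ${\rm Poi}(\beta^2)$.

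In case iii), $L_t(z)\to ze^{-s}$. This corresponds to the constant $\Lambda=\exp(-e^{-s})$ in (4.1), and so to the distance $1-\exp(-e^{-s})$.

### 5.2 The case $m<n^{1/3}$

As in [PP], call the cards that start in $K_m$ **red**. Let $t=m(\log m+s)$ if $m\to\infty$, and let $t$ be fixed if $m$ is fixed. Put $j:=\lfloor2|E|t\rfloor$.

Consider the first $\lceil|E|/\sqrt n\rceil$ steps, and equally many steps at the end. With probability $1-o(1)$, none of them uses the bridge, and each of the two groups contains $\gg n\log n$ steps in $K_n$. Lazy random transpositions on $K_n$ mix in $O(n\log n)$ steps [DS]. So the law after $j$ steps is within $o(1)$ of a law that is invariant under both left and right multiplication by permutations of $K_n$.

The permutations with no red card in $K_m$ form a single double coset of this subgroup. Its uniform measure is at least $1-m^2/N=1-o(1)$. Consequently,
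$$d_{\rm lazy}(j)=\mathbb P(\text{some red card is in }K_m\text{ after }j\text{ steps})+o(1).\tag{5.1}$$

We estimate this probability in continuous time. This is legitimate because the events used below are monotone in time, and the number of rings by time $t$ fluctuates by $O(\sqrt j)=o(|E|)$.

A card that has entered $K_n$ crosses back within time $t$ with probability at most
$$\int_0^t\big(1/n+e^{-nv}\big)\,dv\le(t+1)/n .$$
As $m(t+1)/n\to0$, with high probability no red card returns. Thus the right side of (5.1) is $\mathbb P(Y>0)+o(1)$, where $Y$ counts the red cards that have not crossed the bridge by time $t$.

Follow a uniformly chosen set of $i$ red cards, until one of them crosses. Record only whether one of them is at the gate of $K_m$. Initially, this is so with probability $i/m$. They come to occupy the gate at rate $i$, and vacate it at rate $m-i$. While they occupy it, a crossing occurs at rate 1. Therefore
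$$\mathbb E\binom Yi=\binom mi\,a_i(t),$$
and inclusion–exclusion gives iv).

Finally, let $m\to\infty$ with $i$ fixed. The matrix defining $a_i$ has top eigenvalue $-\vartheta$, where $\vartheta^2-(m+1)\vartheta+i=0$. So $\vartheta=i/m+O(m^{-2})$, and the right eigenvector is $(1,1-\vartheta/i)$. The semigroup has nonnegative entries, so $a_i(t)=(1+O(1/m))e^{-\vartheta t}$. It follows that
$$\mathbb E\binom Yi\to\frac{e^{-is}}{i!}.$$
Thus $Y$ converges in law to ${\rm Poi}(e^{-s})$, which gives iii). ∎
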